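\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Isotrivial pencils of smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pencils of plane cubics with constant modulus were classified by
Chisini \cite{Ch}. We solve the same problem for hypersurfaces of degree
$d\geq5$ in $\mathbb P^n$. If the general members of a pencil are smooth
and projectively equivalent, then they lie in one orbit of a diagonal
torus. In particular, the pencil has at most $n+1$ singular members.
Both statements fail for $d=3,4$ in every dimension. We also classify
such pencils of plane quartics, where there are exactly two exceptional
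types.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal P$ be a pencil of complex forms of degree $d\geq3$ in
$N=n+1\geq2$ variables. We use the same letter for a form and for its
hypersurface in $\mathbb P^n$. We call $\mathcal P$ \emph{isotrivial} if
all but finitely many of its members are smooth and projectively
equivalent to each other.

There is an obvious source of examples. Divide the terms of a smooth
form into groups, $G=G_1+\dots+G_s$, and suppose that diagonal
substitutions can multiply the $G_j$ by arbitrary independent nonzero
constants. Then the pencil
\[
(t-t_1)G_1+\dots+(t-t_s)G_s
\]
is isotrivial. A pencil that has this shape in some coordinates will be
called \emph{toric}. For instance, the $G_j$ may depend on disjoint sets
of variables, or they may be the terms of
$x^{d-1}y+y^{d-1}z+z^{d-1}x$.

The problem of finding all isotrivial pencils was solved for plane cubics
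by Chisini \cite{Ch} in 1916. For arbitrary $d$ and $n$, the closest
result that we know concerns pencils with constant Jacobian ideal. These
are isotrivial \cite{Do}, and their smooth members are sums of forms in
disjoint sets of variables \cite{Wa}. The Jacobian ideal of an isotrivial
pencil may vary, however, as it does in the last example above. We know
of no earlier classification for $d\geq4$ and $n\geq2$.

We prove in Theorem \ref{main} that for $d\geq5$ every isotrivial pencil
is toric. Nothing is assumed about the base locus or the singular
members. The bound on $d$ is best possible for every $n$. The theorem
also lists the non-toric isotrivial pencils of plane quartics, so that
together with \cite{Ch} it settles the problem for plane curves of all
degrees. Cubics and quartics of higher dimension remain open.

The proof exploits the linearity of a pencil in its parameter. This gives
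a differential equation with a simple pole at each singular member.
Smoothness confines the eigenvalues of the residues to an interval of
length $1/(d-2)$, and for $d\geq5$ this forces the residues to commute.
The residues of rank one correspond to Galois points, for which the
special role of $d=4$ is known from the work of Yoshihara \cite{Yo}.

\section{Residues of an isotrivial pencil}

Put $V=\mathbb C^N$. An operator $A$ on $V$ acts on forms by the
derivation $(D_AF)(x)=dF_x(Ax)$, and $[D_A,D_B]=-D_{[A,B]}$. If $A$ is
diagonal, the monomials are eigenvectors of $D_A$, and we call the
eigenvalues \emph{weights}. We use two standard properties of a smooth
form $G$ of degree $d\geq3$.

(a) If $D_AG=0$, then $A=0$. Indeed, the partial derivatives of $G$ form
a regular sequence of forms of degree at least two, so they have no
linear syzygy. Hence $\Aut(G)=\{\gamma\in GL(V):G\circ\gamma=G\}$ is
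finite.

(b) In any coordinates and for each $k$, the form $G$ contains a monomial
$x_k^{d-1}x_l$, where possibly $l=k$.

\begin{lemma}\label{spectrum}
Let $G$ be smooth of degree $d\geq4$.

(i) If $D_A^2G=0$, then $A=0$.

(ii) If $D_A^2G=D_AG$, then $A$ is diagonalizable and its eigenvalues lie
in the real interval
\[
\Bigl[-\frac1{d(d-2)},\ \frac{d-1}{d(d-2)}\Bigr],
\]
whose length is $w=1/(d-2)$.
\end{lemma}

\begin{proof}
Suppose $D_A^2G=cD_AG$ with $c\in\{0,1\}$. Let $A=S+M$ be the Jordan
decomposition, with $S=\operatorname{diag}(a_k)$. Then $D_A=D_S+D_M$ is
the Jordan decomposition on forms of degree $d$. So each monomial of $G$
has $S$-weight $0$ or $c$. Put $b_k=a_k-c/(2d)$. By (b), for each $k$
there is an $l$ with $(d-1)b_k+b_l=\pm c/2$. Choosing $k$ to maximize
$|\operatorname{Im}b_k|$ shows that all $b_k$ are real. Choosing $k$ to
maximize $|b_k|$ gives $|b_k|\leq c/(2d-4)$.

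For $c=1$ this is the required interval. In this case $G$ is a sum of
eigenvectors of $D_A$, so $D_MG=0$, and $M=0$ by (a).

For $c=0$ we find that $A$ is nilpotent. If $A\neq0$, include it in an
$\mathfrak{sl}_2$-triple in such a way that $D_A$ is the raising
operator. Choose variables that are weight vectors. Their
$\mathfrak{sl}_2$-weights have maximum $m\geq1$ and minimum $-m$. In a
finite-dimensional representation, the kernel of the square of the
raising operator involves only weights $\geq-1$. But (b), applied to a
variable of weight $-m$, gives a monomial of $G$ of weight at most
$-(d-2)m\leq-2$. This is a contradiction.
\end{proof}

Let now $\mathcal P$ be an isotrivial pencil of degree $d\geq4$. Write
its members as $F_t=F+tG$, where $G$ is a general member. The map
$g\mapsto G\circ g$ is an unramified covering of the orbit of $G$ with
group $\Aut(G)$. Thus there is a multivalued algebraic function $g(t)$,
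with values in $GL(V)$ outside a finite set, such that
\[
F_t=G\circ g(t).
\]
Its branches differ by left multiplication by elements of $\Aut(G)$. Put
$Y=g'g^{-1}$. Differentiating once gives $G=(D_YG)\circ g$, so $Y\neq0$.
Differentiating again gives
\begin{equation}\label{ode}
D_{Y'}G+D_Y^2G=0.
\end{equation}

\begin{prop}\label{local}
Fix $t_0\in\mathbb C$ and a branch of $g$ near $t_0$, and put $z=t-t_0$.
Then $Y=A/z+o(1/z)$, where $D_A^2G=D_AG$, and
\[
g=z^Ah(z),
\]
where $h$ is holomorphic and invertible at $z=0$. The member $F_{t_0}$
is singular if and only if $A\neq0$.
\end{prop}

\begin{proof}
Both $g$ and $Y$ are convergent Puiseux series in $z$. Let $z^\rho B$ be
the leading term of $Y$. If $\rho<-1$, the coefficient of $z^{2\rho}$ in
\eqref{ode} gives $D_B^2G=0$, contrary to Lemma \ref{spectrum}(i). Hence
$Y=A/z+o(1/z)$, possibly with $A=0$. The coefficient of $z^{-2}$ in
\eqref{ode} gives $D_A^2G=D_AG$.

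Continuation around $t_0$ replaces $g$ by $\gamma g$ with
$\gamma\in\Aut(G)$. For $0\neq x\in V$, let $z^ae$ be the leading term of
$gx$. Then $\gamma e=\exp(2\pi ia)e$, and the equation $(gx)'=Ygx$ gives
$Ae=ae$. Filter $V$ by the order $a$. Taking leading coefficients embeds
each graded piece in the corresponding eigenspace of $A$, and by counting
dimensions these embeddings are isomorphisms. So there are bases $v_k$
and $e_k$ of $V$ with
\[
Ae_k=a_ke_k,\qquad gv_k=z^{a_k}(e_k+o(1)).
\]
It follows that $\gamma=\exp(2\pi iA)$, and so $h=z^{-A}g$ is
single-valued. In these bases $h_{lk}=z^{a_k-a_l}(\delta_{lk}+o(1))$.
Since $|a_k-a_l|\leq w<1$, the entries have no poles. Moreover
$\det h\to1$.

Put $G^1=D_AG$ and $G^0=G-G^1$. These forms have weights $1$ and $0$,
whence
\begin{equation}\label{limit}
F_t=(G^0+zG^1)\circ h(z),\qquad F_{t_0}=G^0\circ h(0).
\end{equation}
If $A=0$, then $G^0=G$ is smooth. Otherwise $G^0$ is singular by (a).
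\end{proof}

Let $F_{t_1},\dots,F_{t_s}$ be the singular members. Remove from
$\mathbb C$ disjoint paths joining the $t_j$ to infinity, and fix a branch
of $g$ on the remaining simply connected domain. Proposition \ref{local}
gives nonzero operators $A_1,\dots,A_s$, which we call the
\emph{residues}. The monodromy group of $g$ is generated by the elements
$\gamma_j=\exp(2\pi iA_j)$ of $\Aut(G)$. Since $w<1$, each $A_j$ is a
polynomial in $\gamma_j$.

Apply Proposition \ref{local} to $G+zF$ at $z=0$. It shows that
$t^{-1/d}g(t)$ is holomorphic and invertible at infinity. Therefore, with
a suitable numbering,
\begin{equation}\label{global}
\gamma_1\cdots\gamma_s=\exp(2\pi i/d)I,\qquad \sum_j\tr A_j=N/d.
\end{equation}
The second equality is the residue theorem for the rational function
$\tr Y=(\log\det g)'$.

\begin{lemma}\label{toric}
If the residues commute, then $\mathcal P$ is toric and $s\leq N$.
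\end{lemma}

\begin{proof}
Diagonalize all the $A_j$, and let $c_k$ be the diagonal entries of
$\sum A_j$. By Proposition \ref{local}, the matrix
$U(t)=\prod_j(t-t_j)^{-A_j}g(t)$ is single-valued, holomorphic and
invertible on $\mathbb C$. Its $k$-th row is $O(|t|^{1/d-c_k})$ at
infinity, so $c_k\leq1/d$. By \eqref{global}, all $c_k$ equal $1/d$, and
hence $U$ is constant. After a change of coordinates we have
\[
F_t=G\circ\prod_j(t-t_j)^{A_j}.
\]
A monomial of $G$ has weight $0$ or $1$ for each $A_j$. These weights add
up to $1$, because $\sum A_j=I/d$. So the forms $G_j=D_{A_j}G$, which are
nonzero by (a), satisfy
\[
F_t=\sum_j(t-t_j)G_j,\qquad D_{A_k}G_j=\delta_{kj}G_j.
\]
The substitution $\prod\lambda_j^{A_j}$ multiplies $G_j$ by $\lambda_j$.
Finally, the $A_j$ are linearly independent diagonal matrices, so
$s\leq N$.
\end{proof}

The next proposition is the central step. It shows that a local datum at
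one singular member determines a global eigenvector of $D_Y$.

\begin{prop}\label{flat}
Let $d\geq5$, and put $G_j=D_{A_j}G$. Then
\[
D_{Y(t)}G_j=\frac{G_j}{t-t_j}.
\]
\end{prop}

\begin{proof}
By analytic continuation it suffices to work near $t_j$. Write
$z=t-t_j$, $A=A_j$, $G^1=G_j$ and $G^0=G-G^1$. Diagonalize $A$; all
weights refer to this operator. Expand
\[
Y=\frac Az+\sum_{\sigma>0}z^{\sigma-1}B_\sigma,
\]
where the $\sigma$ are rational numbers with a common denominator, and
put $D_\sigma=D_{B_\sigma}$. We prove $D_\sigma G^1=0$ by induction on
$\sigma$.

The coefficient of $z^{\sigma-2}$ in \eqref{ode} gives
\[
(\sigma-1)D_\sigma G+D_AD_\sigma G+D_\sigma G^1
+\sum_{\alpha+\beta=\sigma}D_\alpha D_\beta G=0,
\]
where $\alpha,\beta>0$. By the induction hypothesis this becomes
\begin{equation}\label{recursion}
(D_A+\sigma)D_\sigma G^1=-(D_A+\sigma-1)D_\sigma G^0
-\sum_{\alpha+\beta=\sigma}D_\alpha D_\beta G^0.
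\end{equation}
By Lemma \ref{spectrum}, any derivation $D_B$ changes weights by at most
$w$. Thus the left side of \eqref{recursion} involves only weights
$\geq1-w$, and the right side only weights $\leq2w$. The operator
$D_A+\sigma$ is injective on the span of the monomials of positive
weight. So it is enough to show that all weights on the right side are
less than $1-w$. For $d\geq6$ this holds because $3w<1$.

Let $d=5$, so that $w=1/3$. We must show that no $D_\beta$ with
$\beta<\sigma$ has a nonzero component $E$ raising weights by exactly
$1/3$. Such a component requires variables $x_1,\dots,x_p$ of weight
$-1/15$ and variables $y_1,\dots,y_q$ of weight $4/15$, with $p,q\geq1$.
We list here all the variables of these two weights. Then
\[
E=\sum_k\ell_k(y)\,\partial/\partial x_k
\]
with linear forms $\ell_k$. Since $G^1$ has a single weight and
$D_\beta G^1=0$, we have $EG^1=0$.

Let $L$ be the subspace on which all variables other than the $y$'s
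vanish. Suppose that a monomial of $G$ is the product of four $y$'s and
one more variable. Its weight is $0$ or $1$, so the last variable is one
of the $x$'s and the monomial belongs to $G^1$. Hence the only partial
derivatives of $G$ that can be nonzero on $L$ are
\[
h_k=\frac{\partial G}{\partial x_k}\Big|_L
   =\frac{\partial G^1}{\partial x_k}\Big|_L,\qquad k=1,\dots,p.
\]
By smoothness they have no common zero in $\mathbb P(L)$, so $p\geq q$.
Likewise, a product of four $x$'s can be completed to a monomial of $G$
only by one of the $y$'s, and this gives $q\geq p$. Thus the $h_k$ form a
regular sequence of quartics, and they have no linear syzygy. Restricting
$EG^1=0$ to $L$ gives $\sum\ell_kh_k=0$. Therefore $E=0$.
\end{proof}

The following examples show what happens in smaller degree.

\begin{example}\label{equi}
The binary quartic
\[
\psi_t=x_0^4+4x_0x_1^3+t(x_1^4+x_0^3x_1)
\]
has quadratic invariant $0$ and cubic invariant $-1-t^3/16$. It is
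therefore equianharmonic, except for three values of $t$ at which it is
singular. The pencil $\psi_t+\sum_{k=2}^n(t-k)x_k^4$ is isotrivial and
has $n+2$ singular members. In the same way, a general pencil of binary
cubics gives an isotrivial pencil of cubics in $\mathbb P^n$ with $n+3$
singular members. These pencils are not toric, since a toric pencil has
at most $n+1$ singular members.
\end{example}

\begin{example}\label{klein}
Put $K_x=x^2(xy+xz-3yz)$, and define $K_y,K_z$ by cyclic permutation.
Consider the pencil
\begin{equation}\label{kp}
aK_x+bK_y+cK_z,\qquad a+b+c=0.
\end{equation}
(As far as we recall, an equivalent family occurs among the twists
$X_E(7)$ of the Klein quartic in \cite{HK}. We verify all that we need.)
In the coordinates $p=x+y$, $q=x-y$, $r=4z-x-y$ we have
\[
4(K_x-K_y)=p^3q+q^3r.
\]
The operators annihilating this form are the multiples of the operator
$R_1$ that gives $p,q,r$ the weights $1/28,-3/28,9/28$. Let $R_2,R_3$ be
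its images under cyclic permutation. The sum $R_1+R_2+R_3$ commutes with
all permutations of $x,y,z$ and has trace $3/4$. It multiplies $x+y+z$ by
$1/4$, because $D_{R_1}(x+y+z)=(9z-x-y)/28$. Hence it equals $I/4$.

Write the pencil as $F_t=F+tG$, with $D_{R_j}F_{t_j}=0$. Then
$X=\sum R_j/(t-t_j)$ satisfies $D_XF_t=G$. So $F_t\circ g^{-1}$ is
constant whenever $g'=gX$. In addition,
\[
(K_x-K_y+\varepsilon K_z)\circ\varepsilon^{-R_1}
\longrightarrow\tfrac14(p^3q+q^3r)+\tfrac1{64}r^3p
\qquad(\varepsilon\to0^+).
\]
All orbits of smooth quartics have the same dimension, so they are closed
in the set of smooth quartics. Thus \eqref{kp} is an isotrivial pencil of
Klein quartics.

If it were toric, its singular members would be annihilated by nonzero
diagonal operators, and the $R_j$ would commute. As each $R_j$ has simple
spectrum, the linearly dependent forms $x-y$, $y-z$, $z-x$ would then
span three distinct eigenlines of $D_{R_1}$. This is impossible.
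\end{example}

To treat plane quartics we need the list of possible residues.

\begin{lemma}\label{list}
Let $G$ be a smooth ternary quartic, and let $D_A^2G=D_AG$ with
$A\neq0,I/4$. In suitable coordinates, either $(G,A)$ or $(G,I/4-A)$
appears in the following table.
\[
\begin{array}{c|l|l|c}
&\text{form}&\text{weights of }x,y,z&\text{trace}\\ \hline
1&x^4+\psi(y,z)&(1/4,\,0,\,0)&1/4\\
2&x^3y+\psi(y,z)&(1/3,\,0,\,0)&1/3\\
3&x^4+y^4+yz^3&(0,\,1/4,\,-1/12)&1/6\\
4&x^4+xy^3+yz^3&(1/4,\,-1/12,\,1/36)&7/36\\
5&x^4+xy^3+yz^3&(0,\,1/3,\,-1/9)&2/9\\
6&x^4+y^3z+yz^3&(0,\,3/8,\,-1/8)&1/4\\
7&x^3y+y^3z+z^3x&(9/28,\,1/28,\,-3/28)&1/4
\end{array}
\]
\end{lemma}

\begin{proof}
Diagonalize $A$, which is not scalar. Replacing $A$ by $I/4-A$
interchanges the weights $0$ and $1$. Suppose first that $y$ and $z$ have
the same weight. Then at most two powers of $x$ occur in $G$. By
smoothness they are $x^0$ and one of $x^4,x^3$. This gives rows 1 and 2.

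Now let the weights $a,b,c$ of $x,y,z$ be distinct. We claim that $G$
cannot contain both $x^3z$ and $y^3z$. Otherwise we may assume
$a=(1-c)/3$ and $b=-c/3$. Some monomial $x^ky^{4-k}$ occurs in $G$, and
its weight is $(k-4c)/3$. So $4c$ is an integer, and Lemma
\ref{spectrum} gives $c=0=b$ or $c=1/4=a$. This proves the claim.

By the claim and (b), after a permutation of the variables $G$ contains
the three monomials of $x^4+y^4+z^4$ or of one of the forms in rows 3--7.
Their weights determine $A$, and we may assume that exactly one of them
has weight $1$. The solutions with distinct $a,b,c$ are those of rows
3--7. In each of these rows no other quartic monomial has weight $0$ or
$1$. A diagonal substitution makes the three coefficients equal to $1$.
\end{proof}

\section{The main result}

\begin{thm}\label{main}
Let $\mathcal P$ be an isotrivial pencil of hypersurfaces of degree $d$
in $\mathbb P^n$.

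(i) If $d\geq5$, then $\mathcal P$ is toric. In particular, it has at
most $n+1$ singular members.

(ii) If $d=4$ and $n=2$, then either $\mathcal P$ is toric, or in
suitable coordinates it is the pencil \eqref{kp} or a pencil
$\ell(t)x^4+\psi_t(y,z)$. Here $\ell$ and $\psi_t$ have degree at most
one in $t$, and $\psi_t$ is equianharmonic for general $t$.

Conversely, all these pencils are isotrivial when their general member is
smooth. For $d=3,4$ and every $n\geq1$ there are isotrivial pencils that
are not toric.
\end{thm}

\begin{proof}
The last two assertions follow from the definitions and Examples
\ref{equi} and \ref{klein}.

(i) Take the coefficient of $(t-t_k)^{-1}$ at $t_k$ in the identity of
Proposition \ref{flat}. For $k\neq j$ it gives $D_{A_k}D_{A_j}G=0$. Hence
$D_{[A_j,A_k]}G=0$, and $[A_j,A_k]=0$ by (a). Now apply Lemma
\ref{toric}.

(ii) Suppose that $\mathcal P$ is not toric. By Lemma \ref{toric} the
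$\gamma_j$ do not all commute, and so $s\geq3$ by \eqref{global}. The
curve $x^4+xy^3+yz^3$ has a cyclic automorphism group of order $9$
\cite[Section 6.5]{Dol}. For this form $\Aut(G)$ is a central extension
of a cyclic group, hence abelian. So rows 4 and 5 of Lemma \ref{list} do
not occur.

Suppose next that $G=x^4+y^4+yz^3$. Its Hessian is proportional to
$x^2z(8y^3-z^3)$. Thus $\Aut(G)$ preserves the line $x=0$ and the point
$[1:0:0]$, and so it commutes with $P=\operatorname{diag}(1,0,0)$. The
residues commute with $P$ as well. The function $g^{-1}Pg$ is then
single-valued, and by Proposition \ref{local} it is holomorphic on
$\mathbb P^1$. Hence it is constant. After a change of coordinates $g$
commutes with $P$, and $F_t=G\circ g$ has the form
$\ell(t)x^4+\psi_t(y,z)$ with $\psi_t$ equianharmonic.

For any other $G$, Lemma \ref{list} gives $\tr A_j\geq1/4$. By
\eqref{global} we get $s=3$ and $\gamma_1\gamma_2\gamma_3=iI$, and each
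$A_j$ itself belongs to row 1, 6 or 7. The forms in rows 1 and 6 are
preserved by a reflection of order four, and the Klein quartic of row 7
is not. So there are three cases.

\emph{All residues belong to row 1.} Then the $\gamma_j$ are reflections,
and $\gamma_1\gamma_2=i\gamma_3^{-1}$ has eigenvalues $1,i,i$. Its
$i$-eigenspace $W$ is the image of $\gamma_1\gamma_2-I$. So $W$ is the
sum of the images of $\gamma_1-I$ and $\gamma_2-I$, and it is invariant
under $\gamma_1$ and $\gamma_2$. These two reflections fix a common
vector outside $W$, and their product is scalar on $W$. Hence all the
$\gamma_j$ commute, a contradiction.

\emph{Some residue belongs to row 6.} Then $G$ is equivalent to
$x^4+y^4+z^4$, whose automorphisms are the monomial matrices with nonzero
entries in $\{\pm1,\pm i\}$. The eigenvalues show that $\gamma_j$ is
diagonal in the case of row 1. In the case of row 6, it interchanges two
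coordinate axes and has entry $1$ on the third. Since the product is
$iI$, exactly two of the $\gamma_j$ belong to row 6, and they fix the
same axis, say the first. The remaining one must be
$\operatorname{diag}(i,1,1)$, which commutes with both. Again all the
$\gamma_j$ commute.

\emph{All residues belong to row 7.} Then $\Aut(G)$ is the product of the
scalar group of order four and a group
$\Gamma\cong PSL_2(\mathbb F_7)$; see \cite{El} for this group and its
characters. Put $\zeta=\exp(2\pi i/7)$. We have $\gamma_j=-i\delta_j$,
where $\delta_1\delta_2\delta_3=1$ and each $\delta_j$ lies in the
conjugacy class of $\Gamma$ with eigenvalues $\zeta,\zeta^2,\zeta^4$.
This class has $24$ elements. The irreducible characters, of degrees
$1,3,3,6,7,8$, take on it the values $1,\alpha,\bar\alpha,-1,0,1$, where
$\alpha=(-1+\sqrt{-7})/2$. By the Frobenius formula, the number of such
triples is
\[
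\frac{24^3}{168}\Bigl(1+\frac{\alpha^3+\bar\alpha^3}{3}
-\frac16+\frac18\Bigr)=216.
\]
The centralizer of an element of order seven is the subgroup that it
generates. Each of the eight subgroups of order seven contains six of our
triples. The other $168$ triples are the non-commuting ones. They have
trivial centralizer, so they form a single orbit under conjugation.

It remains to compare $\mathcal P$ with \eqref{kp}, which is non-toric
and hence also belongs to this case. Choose the parameters so that both
pencils have their singular members at the same $t_1,t_2,t_3$. Write them
as $G\circ g$ and $G\circ\tilde g$. By the above count we can choose the
branches so that the $\gamma_j$, and hence the $A_j$, are the same for
both. Then $g^{-1}\tilde g$ is single-valued and holomorphic on
$\mathbb P^1$. It is therefore constant, and the two pencils are
projectively equivalent.
\end{proof}

Part (i) extends to linear systems of any dimension.

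\begin{cor}
Let $W$ be a linear system of degree $d\geq5$ on $\mathbb P^n$ whose
general members are smooth and projectively equivalent. Then in suitable
coordinates $W$ lies in the span of forms $G_1,\dots,G_s$ that can be
rescaled independently by diagonal substitutions. In particular, its
projective dimension is at most $n$.
\end{cor}

\begin{proof}
We may assume $\dim W\geq2$. Fix a general $G\in W$. For each $F\in W$
not proportional to $G$, the proofs of Theorem \ref{main}(i) and Lemma
\ref{toric} give $F=D_{X_F}G$, where $X_F=-\sum t_jA_j$ is diagonal in
suitable coordinates. For multiples of $G$ we take $X_F$ scalar. By (a),
$X_F$ is unique and depends linearly on $F$.

By the Motzkin--Taussky theorem \cite{MT}, two complex matrices commute
if all their linear combinations are diagonalizable. So the $X_F$ can be
diagonalized simultaneously, and $W$ lies in the span of the joint weight
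components of $G$. For general $F$, these components have distinct
weights under $X_F$. They are then the forms $G_j$ of the toric pencil
$F+tG$.
\end{proof}

Our methods leave the following question open.

\medskip
{\bf Problem.} Classify the non-toric isotrivial pencils of cubics and of
quartics in $\mathbb P^n$ for $n\geq3$.
\medskip

For quartics, Proposition \ref{local} and the relations \eqref{global}
are available in every dimension. For cubics, the proof of Lemma
\ref{spectrum}(i) no longer applies.

\end{document}
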